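\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\bf R}}
\def\HH{{\bf H}}
\def\BB{{\bf B}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\FF{{\cal F}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\osc{\mathop{\rm osc}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf Exact Variation in Relative Fatou's Theorem for $(-\Delta)^{\alpha/2}$-harmonic Functions in Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim \cite{K} proved that, in a bounded $\kappa$-fat open set, the quotient $u/h$ of a nonnegative $(-\Delta)^{\alpha/2}$-harmonic function by a positive singular one converges non-tangentially almost everywhere for the Martin measure $\nu$ of $h$. We determine how much the quotient can oscillate on its way to the limit, in every Greenian open set. Let $\phi$ be nondecreasing with $\phi(0)=0$. If $\nu$ is not purely atomic, then the non-tangential $\phi$-variation of the quotient is finite $\nu$-a.e.\ for every $u$ if and only if
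$\int_0^1\exp(-Aa^2/\phi(a))\,da/a<\infty$ for some $A>0$.
At an atom of $\nu$ the total variation is finite. We also prove weak type, $L^p$ and exponential bounds, with constants independent of the open set and of $\nu$. The approach regions are taken in the half-space extension, so the results have content at every boundary point. In $\kappa$-fat open sets the test remains necessary when only points of the set itself are used.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 31B25, 60J45; Secondary 60G52, 60J50, 42B25

\medskip
\noindent{\bf Keywords and phrases:} relative Fatou's theorem, fractional Laplacian, Martin kernel, conditioned process, $\phi$-variation, quantitative Fatou theorem

\section{Introduction}

Doob \cite{D} gave the boundary limit theorem of Fatou \cite{F} its relative form: in a ball, the quotient of two positive harmonic functions converges non-tangentially almost everywhere for the measure that represents the denominator. For the fractional Laplacian, even bounded harmonic functions may fail to have boundary limits (Bass and You \cite{BY}). The relative theorem survives when the denominator is singular, that is, vanishes outside the open set. Bogdan and Dyda \cite{BD} obtained a result of this type in $C^{1,1}$ domains, and Michalik and Ryznar \cite{MR} treated Lipschitz domains. Our starting point is Theorem 3.13 of Kim \cite{K}. It says that if $D$ is a bounded $\kappa$-fat open set, $u\ge0$ is $(-\Delta)^{\alpha/2}$-harmonic in $D$, and $h$ is the Martin integral of a measure $\nu$, then $u/h$ has a non-tangential limit $\nu$-a.e. Later papers deal with other operators \cite{GJL,KL,KS} and with complements of spheres and hyperplanes \cite{Lu}. The Martin representation in an arbitrary open set is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. Non-tangential maximal estimates for the exterior Dirichlet problem in Lipschitz domains were recently proved in \cite{CFR}.

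For local operators, more than convergence is known when the reference measure is surface measure. The quantitative Fatou theorem of Garnett \cite{G} bounds the average number of $\eps$-oscillations of a bounded harmonic function in a cone. See \cite{KKPT} for elliptic operators, and Bortz and Hofmann \cite{BH} for the link with uniform rectifiability. Poisson integrals, like martingales, have finite $\rho$-variation for $\rho>2$ (see \cite{Le,JSW}). For Brownian paths, Taylor \cite{T} found the exact gauge $a^2/\log\log(1/a)$. We know of no estimate of this kind in the relative theorem, where $\nu$ is an arbitrary finite measure and need not be doubling.

In this paper we find all the gauges for which such an estimate holds. A {\it gauge} is a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. The $\phi$-variation of a function $v$ at $z\in\partial D$ is the supremum of $\sum_j\phi(|v(\xi_j)-v(\xi_{j-1})|)$ over sequences that move towards $z$ in a Stolz region (Definition \ref{D:Stolz}). The decisive condition is
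\begin{equation}\label{test}
\int_0^1\exp\left(-\frac{Aa^2}{\phi(a)}\right)\frac{da}{a}<\infty\qquad\mbox{for some }A>0,
\end{equation}
where the integrand is $0$ when $\phi(a)=0$. For any Greenian open set $D\subset\RR^n$, $n\ge1$, and any positive $(-\Delta)^{\alpha/2}$-harmonic $h$ with Martin measure $\nu$, we prove the following.
\begin{description}
\item{(a)} If (\ref{test}) holds, then for every $u\ge0$ the quotient has finite $\phi$-variation $\nu$-a.e., and it converges to the Radon--Nikodym derivative of the Martin measures. The variation satisfies weak type, $L^p$ and exponential bounds that are uniform in $D$ and $h$ (Theorem \ref{T:main}).
\item{(b)} If (\ref{test}) fails, then for some $u$ with $0\le u\le h$ the $\phi$-variation is infinite at $\nu$-a.e.\ point that is not an atom (Theorem \ref{T:sharp}).
\item{(c)} At every atom of $\nu$ in $\partial D$, the variation is finite even for $\phi(a)=a$ (Theorem \ref{T:atom}).
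\end{description}
Thus $a^\rho$ is admissible in (a) exactly when $\rho>2$. Taylor's gauge is admissible, and no gauge of larger order at $0$ is.

In a general open set, a boundary point may have no non-tangential approach from $D$. We therefore work with the quotient $\wh u/\wh h$ of the Poisson extensions to $\RR^n\times[0,\infty)$. It equals $u/h$ on $D$, and its Stolz regions always reach the boundary. In particular, (a) contains Kim's theorem. For $\kappa$-fat sets, the divergence in (b) already occurs along points of $D$.

As in Doob's method and in \cite{K}, we condition a process to go to $z$ and show that it visits the Stolz region with positive probability at every scale. Our process is the diffusion of Molchanov and Ostrovskii \cite{MO}, and the hitting estimate comes from a box argument in the spirit of Benedicks \cite{Be}. We deduce that the quotient in the Stolz region differs from a continuous martingale by a square summable error. Comparison with a martingale through a square function is the method of Bourgain \cite{Bou} and \cite{JSW}. Here the martingale comes from the conditioned process instead of a dyadic grid, and this is why no regularity of $\nu$ is needed. Lemmas \ref{L:mart} and \ref{L:BM} are versions of Taylor's theorem for general gauges; we prove them for completeness.

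Section 2 collects the results that we quote. Section 3 proves (a), and Section 4 proves (b) and (c).

The letters $c,c_1,\dots$ stand for positive constants that depend only on $n$, $\alpha$ and the aperture $\beta$. The letter $C$ stands for an absolute constant. Their values may differ between occurrences.

\section{Preliminaries}

Let $n\ge1$ and $\alpha\in(0,2)$. Let $X$ be the L\'evy process in $\RR^n$ with generator $-(-\Delta)^{\alpha/2}$, and let $\tau_U$ be its exit time from $U$. We fix an open set $D\ne\RR^n$ and a point $x_0\in D$. We assume only that $D$ is Greenian. This is automatic if $n>\alpha$, and it means that $D^c$ is not polar if $n=1\le\alpha$.

\begin{defn}
A Borel function $u$ on $\RR^n$ with $\int|u(y)|(1+|y|)^{-n-\alpha}dy<\infty$ is $(-\Delta)^{\alpha/2}$-harmonic in $D$ if $u(x)=\E_x[u(X_{\tau_U})]$, with absolute convergence, whenever $U$ is open and relatively compact in $D$ and $x\in U$. It is singular if also $u=0$ on $D^c$.
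\end{defn}

From now on we simply say ``harmonic''. ``Nonnegative'' refers to all of $\RR^n$, and ``positive'' means nonnegative and strictly positive in $D$.

The following facts can be found in Section 2 of \cite{BKK}. The Green function $G_D$, taken to be $0$ off $D\times D$, satisfies
\begin{equation}\label{green}
G_D(x,y)=\E_x[G_D(X_{\tau_U},y);\,\tau_U<\infty],\qquad x\in U,\ y\in D\setminus\overline U,
\end{equation}
for open $U\subset D$. The Poisson kernel is $P_U(x,w)={\cal A}\int_UG_U(x,y)|y-w|^{-n-\alpha}dy$, where ${\cal A}|y|^{-n-\alpha}$ is the L\'evy density. Outside $\overline U$ it is the density of $X_{\tau_U}$. For a ball,
\begin{equation}\label{ball}
P_{B(x,\rho)}(x,w)=c\,\rho^\alpha(|w-x|^2-\rho^2)^{-\alpha/2}|w-x|^{-n},\qquad |w-x|>\rho .
\end{equation}

\begin{thm}\label{T:BKK} (Theorems 2 and 3 in \cite{BKK})
The limit $M_D(x,z):=\lim_{D\ni y\to z}G_D(x,y)/G_D(x_0,y)$ exists for every $z\in\partial D$, and for $z=\infty$ if $D$ is unbounded. Let $\partial_MD$ be the set of those $z$ for which $M_D(\cdot,z)$ is singular harmonic. For each nonnegative harmonic $u$ there is a unique finite measure $\mu_u$ on $\partial_MD$ with
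$$
u(x)=\int_{D^c}P_D(x,y)u(y)\,dy+\int_{\partial_MD}M_D(x,z)\,\mu_u(dz),\qquad x\in D.
$$
\end{thm}

We call $\mu_u$ the Martin measure of $u$. By uniqueness it is additive in $u$. For a finite measure $\mu$ on $\partial_MD$, the function $M\mu:=\int M_D(\cdot,z)\mu(dz)$ is singular harmonic and has Martin measure $\mu$.

Let $\HH:=\RR^n\times[0,\infty)$, with points $\xi=(x,t)$ and relatively open balls $\BB(\xi,\rho)$. We identify $\RR^n$ with $\RR^n\times\{0\}$ and put
$$
\Omega:=\HH\setminus D^c,\qquad \delta(\xi):={\rm dist}(\xi,D^c)=(\delta_D(x)^2+t^2)^{1/2},\qquad m(d\xi):=t^{1-\alpha}dx\,dt,
$$
where $\delta_D(x):={\rm dist}(x,D^c)$. Let $p_t(y):=c\,t^\alpha(t^2+|y|^2)^{-(n+\alpha)/2}$, normalized to have integral $1$. The extension of $u$ is
$$
\wh u(x,t):=\int p_t(x-y)u(y)\,dy\quad(t>0),\qquad \wh u(x,0):=u(x).
$$
Let $Z=(Z',R)$, where $Z'$ is a Brownian motion in $\RR^n$ and $R$ is an independent reflecting Bessel process of dimension $2-\alpha$. This is the $m$-symmetric diffusion in $\HH$ with energy $\frac12\int|\nabla g|^2dm$. Write $T(F):=\inf\{s\ge0:Z_s\in F\}$ and $\zeta:=T(D^c)$.

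\begin{thm}\label{T:MO} (Molchanov and Ostrovskii \cite{MO})
Under $\P_{(x,t)}$, $t>0$, the point $Z_{T(\RR^n)}$ has density $p_t(x-\cdot)$. Under $\P_{(x,0)}$, the process $Z'$ run at the suitably normalized inverse local time of $R$ at $0$ is a copy of $X$.
\end{thm}

The points of $\RR^n$ visited by $Z$ are thus the points $X_{l-},X_l$, in order. By quasi-left continuity, $X$ does not jump at the first time it enters a closed set $F$ if its left limit at that time is in $F$. Hence, started from $x\in\RR^n$, the processes $Z$ and $X$ have the same entrance distribution in every closed $F\subset\RR^n$.

A continuous function $\Psi$ on a relatively open subset of $\HH$ will be called a {\it solution} if its even reflection is locally a weak solution of ${\rm div}(|t|^{1-\alpha}\nabla\Psi)=0$. Solutions are exactly the locally bounded functions with the mean value property for $Z$ (see \cite{Ch}). If $u$ is harmonic and $U$ is open and relatively compact in $D$, the previous paragraph gives $\wh u(\xi)=\E_\xi[u(Z_{T(U^c)})]$. Therefore $\wh u$ is a solution in $\Omega$. This is the extension theorem of Caffarelli and Silvestre \cite{CS}.

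\begin{thm}\label{T:reg} (\cite{FKS}; Theorems 1.1 and 1.2 in \cite{STV})
The even reflection of a solution is smooth. Let $\BB=\BB(\xi,\rho)$ and let $\Psi$ be a solution in $\BB(\xi,2\rho)$. Then
$$
\Psi(\xi)^2+\rho^2|\nabla\Psi(\xi)|^2\le\frac c{m(\BB)}\int_\BB\Psi^2\,dm,
$$
and $\sup_\BB\Psi\le c\inf_\BB\Psi$ if $\Psi\ge0$. For smooth $g$ we have $\inf_{b\in\RR}\int_\BB(g-b)^2dm\le c\rho^2\int_\BB|\nabla g|^2dm$.
\end{thm}

In \cite{STV} the center lies on $\RR^n$; other centers follow from that case and the classical interior estimate. Now let $v=\Psi/H$, where $\Psi$ and $H>0$ are solutions in $\BB(\xi,2\rho)$. For each constant $b$,
$$
\nabla v=\frac{\nabla(\Psi-bH)}H-\frac{(\Psi-bH)\nabla H}{H^2}.
$$
So Theorem \ref{T:reg} gives $\rho^2|\nabla v(\xi)|^2\le c\,m(\BB)^{-1}\int_\BB(v-b)^2dm$, and therefore
\begin{equation}\label{grad}
|\nabla v(\xi)|^2\le\frac c{m(\BB)}\int_\BB|\nabla v|^2dm,\qquad \rho\,|\nabla v(\xi)|\le c\,\osc_\BB v .
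\end{equation}

For a positive solution $H$ in $\Omega$, let $\P^H_\xi$ be the $H$-transform of $Z$ killed at $\zeta$. Thus, for stopping times $T$ and $G\in\FF_T$,
$$
\P^H_\xi(G,\,T<\zeta)=H(\xi)^{-1}\E_\xi[H(Z_T);\,G,\,T<\zeta].
$$
Let $\Psi\ge0$ be a solution in $\Omega$, $v=\Psi/H$ and $Y_s:=v(Z_s)$. By It\^o's formula, $Y$ stopped on leaving a relatively compact open subset of $\Omega$ is a bounded continuous $\P^H_\xi$-martingale, with $d\langle Y\rangle_s=|\nabla v(Z_s)|^2ds$. Along an exhaustion of $\Omega$, these exit times are smaller than $\zeta$ and increase to $\zeta$. Hence $Y_\zeta:=\lim_{s\uparrow\zeta}Y_s$ exists a.s. Kept constant after $\zeta$, the process $Y$ is a nonnegative continuous local martingale.

For $z\in\partial_MD$, let $K_z$ be the extension of $M_D(\cdot,z)$, and write $\P^z_\xi:=\P^{K_z}_\xi$. If $h$ is positive harmonic with Martin measure $\nu$, then $\wh h-\int_{\partial D}K_z\,\nu(dz)$ is a nonnegative solution. The measure $H(\xi)\P^H_\xi$ is linear in $H$, so
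\begin{equation}\label{mix}
\int_{\partial D}M_D(x,z)\,\P^z_x(\,\cdot\,)\,\nu(dz)\le h(x)\,\P^{\wh h}_x(\,\cdot\,),\qquad x\in D.
\end{equation}

\section{Quantitative Relative Fatou's Theorem for $(-\Delta)^{\alpha/2}$-harmonic Functions}

Until Theorem \ref{T:main}, $z$ is a fixed point of $\partial_MD\setminus\{\infty\}$. We start with two properties of the Martin kernel. The argument follows ideas of \cite{BKK} and uses the averaged Poisson kernel of Bogdan \cite{Bo}.

\begin{lemma}\label{L:K}
{\rm(1)} If $r/2\le|\xi-z|\le2r$, then $K_z(\xi)\le c\,K_z(z,r)$.

\noindent{\rm(2)} Let $\eps>0$ and $F:=D^c\cup\overline{B(z,\eps)}\subset\RR^n$. For $\xi\in\Omega$ and every stopping time $T\le T(F)$, we have $K_z(\xi)=\E_\xi[K_z(Z_T);T<\zeta]$. In particular, $\P^z_\xi(T(F)<\zeta)=1$.
\end{lemma}

\pf
Put $k_y:=G_D(\cdot,y)/G_D(x_0,y)$ and $k:=M_D(\cdot,z)$, so that $k_y\to k$ pointwise as $y\to z$. Let $B_0:=B(x_0,\delta_D(x_0)/2)$. For $y$ near $z$, both $k_y$ and $k$ have integral $1$ against $P_{B_0}(x_0,\cdot)$. Outside $B_0$ this kernel dominates a positive multiple of $(1+|w|)^{-n-\alpha}$. On $B_0$ the $k_y$ are uniformly bounded, by the Harnack inequality. Scheff\'e's lemma now gives
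\begin{equation}\label{L1}
k_y\to k\quad\mbox{in }L^1\big((1+|w|)^{-n-\alpha}dw\big).
\end{equation}

Let $x\in D$ and $\rho<|x-y|$. Since $k_y$ vanishes off $D$, (\ref{green}) with $U=D\cap B(x,\rho)$ gives $k_y(x)\le\E_x[k_y(X_{\tau_{B(x,\rho)}})]$. By (\ref{ball}), $s^{-1}\int_s^{2s}P_{B(x,\rho)}(x,w)\,d\rho\le c\,p_s(x-w)$. Hence
\begin{equation}\label{submean}
k_y(x)\le c\,\wh{k_y}(x,s),\qquad 0<2s<|x-y|.
\end{equation}
Take $s=|x-z|/4$ and let $y\to z$. Comparing the kernels $p$, we obtain $k(x)\le c\,K_z(z,|x-z|)$.

Now let $\xi=(x,t)$ be as in (1). If $t\ge r/4$, then $p_t(x-\cdot)\le c\,p_r(z-\cdot)$. If $t<r/4$, then $|x-z|\ge r/4$. In that case $k\le c\,K_z(z,r)$ on $B(x,r/8)$, while $p_t(x-\cdot)\le c\,p_r(z-\cdot)$ outside this ball. This proves (1).

For (2), let $x\in U:=F^c$. If $|y-z|<\eps/4$, then $k_y(x)=\E_x[k_y(X_{\tau_U});\tau_U<\infty]$, and only exit points in $\overline{B(z,\eps)}$ contribute. On $B(z,\eps/2)$ the exit density $P_U(x,\cdot)$ is bounded, because it is integrable and any two of its values there are comparable. On the remaining annulus the $k_y$ stay uniformly bounded as $y\to z$, by (\ref{L1}) and (\ref{submean}) with $s=\eps/8$. So we may pass to the limit and get $k(x)=\E_x[k(X_{\tau_U});\tau_U<\infty]$. By Theorem \ref{T:MO} and the remark after it,
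$$
K_z(\xi)=\E_\xi[K_z(Z_{T(F)});\,T(F)<\infty],\qquad\xi\in\HH .
$$
Since $K_z=0$ on $D^c$, the strong Markov property gives (2).
\qed

Put $r_k:=2^{-k}\delta_D(x_0)$ for $k\ge0$, and $\gamma:=((2-\alpha)/(32n))^{1/2}<1/4$. Let $T_k$ be the entrance time of $Z$ in $\{|\xi-z|\le r_k\}$, and let
$$
L_k:=\{\xi=(x,t):\ r_k/2\le|\xi-z|\le2r_k,\ t\ge\gamma r_k\}.
$$
By Lemma \ref{L:K}(2) and the continuity of paths, $T_k<\zeta$ and $T_k\uparrow\zeta$ a.s.\ under each $\P^z_\xi$. The next estimate plays the role of Proposition 3.10 of \cite{K}, and it uses no geometric property of $D$.

\begin{prop}\label{P:hit}
There is $c_0=c_0(n,\alpha)\in(0,1)$ such that, for $\xi\in\Omega$ with $|\xi-z|\ge r_k$,
$$
\P^z_\xi\big(Z\mbox{ visits }L_k\mbox{ during }[T_k,T_{k+1})\ \big|\ \FF_{T_k}\big)\ge c_0 .
$$
\end{prop}

\pf
By the strong Markov property we may assume that $|\xi-z|=r:=r_k$. We may also assume that $\xi=(x,t)$ has $t<\gamma r$, since otherwise $\xi\in L_k$. Let $T$ be the minimum of $\zeta$ and the exit time of $Z$ from $B(x,r/4)\times[0,\gamma r)$. The closure of this box lies in $\BB(\xi,r/2)$.

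Under $\P_\xi$, both $|Z'_s-x|^2-ns$ and $R_s^2-(2-\alpha)s$ are martingales. Also $R_T=0$ when $T=\zeta$. Hence
$$
\frac{r^2}{16}\,\P_\xi(|Z'_T-x|=r/4)\le n\,\E_\xi[T]\le\frac n{2-\alpha}\,\E_\xi[R_T^2]\le\frac{r^2}{32}\,\P_\xi(T<\zeta).
$$
It follows that $\P_\xi(R_T=\gamma r)\ge\frac12\P_\xi(T<\zeta)$. Lemma \ref{L:K}, with $\eps=r/4$, gives $K_z(\xi)\le c\,K_z(z,r)\,\P_\xi(T<\zeta)$. On $\{R_T=\gamma r\}$ we have $Z_T\in L_k$ and $T<T_{k+1}\wedge\zeta$, and a comparison of kernels gives $K_z(Z_T)\ge c\,K_z(z,r)$. Therefore
$$
\P^z_\xi(R_T=\gamma r)=K_z(\xi)^{-1}\,\E_\xi[K_z(Z_T);R_T=\gamma r]\ge c_0 .
$$
\qed

\begin{defn}\label{D:Stolz}
For $\beta>1$, the Stolz region at $z$ is
$$
\Gamma^\beta_z:=\{\xi\in\Omega:\ |\xi-z|\le\delta_D(x_0),\ |\xi-z|<\beta\,\delta(\xi)\}.
$$
A chain is a finite sequence $\xi_0,\dots,\xi_N$ in $\Gamma^\beta_z$ such that
$$
|\xi_j-\xi_{j-1}|\le3\beta\,\big(|\xi_{j-1}-z|-|\xi_j-z|\big),\qquad 1\le j\le N.
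$$
For a gauge $\phi$ and a continuous function $v$ on $\Omega$, put
$$
V^\beta_\phi v(z):=\sup_{\rm chains}\ \sum_{j=1}^N\phi\big(|v(\xi_j)-v(\xi_{j-1})|\big).
$$
\end{defn}

Near $z$, the set $\Gamma^\beta_z\cap D$ is the Stolz open set $A^\beta_z$ of \cite{K}. The region $\Gamma^\beta_z$ always contains $\{z\}\times(0,r_0]$. Every sequence in $\Gamma_z^\beta$ with $|\xi_j-z|\le|\xi_{j-1}-z|/2$ is a chain. So is every sequence in $\Gamma_z^\beta$ that moves towards $z$ along a line. The chain condition serves to exclude repeated motion back and forth at one scale. The sets $\{V^\beta_\phi v>\lambda\}$ are analytic, hence universally measurable.

Fix $\beta$, let $\theta:=\gamma/\beta$, and define
\begin{align*}
E_k&:=\{(x,t)\in\HH:\ |x-z|\le2r_k,\ t\le2r_k,\ \delta(x,t)\ge\theta r_k\},\\
E_k^*&:=\{(x,t)\in\HH:\ |x-z|<3r_k,\ t<3r_k,\ \delta(x,t)>\theta r_k/4\},\qquad E^*:=\bigcup_{k\ge0}E_k^* .
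\end{align*}
The set $E_k$ contains $L_k$ and the shell $\Gamma_k:=\Gamma^\beta_z\cap\{r_{k+1}<|\xi-z|\le r_k\}$, and it meets $E_{k+1}$. The sets $E_k^*$ have bounded overlap, because $\theta r_k/4<|\xi-z|<5r_k$ on $E_k^*$.

The function $\delta$ increases with $t$. So any two points of $E_k$ can be joined in $E_k$ by going up, across and down, along a path of length at most $8r_k$. The same holds in $E_k^*$ with $12r_k$. A Harnack chain therefore gives
\begin{equation}\label{harnack}
\sup_{E_k^*}\Psi\le c\inf_{E_k^*}\Psi\qquad\mbox{for every solution }\Psi\ge0\mbox{ in }\{\delta>\theta r_k/8\}.
\end{equation}
For smooth $v$, put
$$
\omega_k=\omega_k(v):=r_k\sup_{E_k}|\nabla v|,\qquad S(z):=\Big(\sum_{k\ge0}\omega_k^2\Big)^{1/2}.
$$
Then $\osc_{E_k}v\le8\omega_k$. If two points of $\Gamma_k$ are within distance $r_k/(4\beta)$, the segment between them lies in $E_k$. Hence $v$ is Lipschitz on $\Gamma_k$ with constant $c\,\omega_k/r_k$. The steps of a chain inside $\Gamma_k$ have total length at most $3\beta r_k$, so
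\begin{equation}\label{short}
\sum_{j:\ \xi_{j-1},\xi_j\in\Gamma_k}|v(\xi_j)-v(\xi_{j-1})|\le c\,\omega_k .
\end{equation}

In the classical half-space, the area integral is dominated by the conditional expectation of a quadratic variation (see \cite{B}). The same is true here.

\begin{prop}\label{P:square}
Let $v=\Psi/H$, where $\Psi$ and $H>0$ are solutions in $\Omega$. Then
$$
S(z)^2\le c\,\E^z_{x_0}\int_0^\zeta(1_{E^*}|\nabla v|^2)(Z_s)\,ds .
$$
\end{prop}

\pf
Let $\xi=(x,t)\in E_k$ and $\BB:=\BB(\xi,\theta r_k/8)$. The double of $\BB$ lies in $E^*_k$. By (\ref{grad}) and bounded overlap, it is enough to show that, for every Borel $g\ge0$ vanishing off $\BB$,
\begin{equation}\label{occ}
\E^z_{x_0}\int_0^\zeta g(Z_s)\,ds\ge\frac{c\,r_k^2}{m(\BB)}\int g\,dm .
\end{equation}
By Proposition \ref{P:hit} we may replace $x_0$ by a point $\xi'\in L_k$. By (\ref{harnack}) for $K_z$ we may then replace $\E^z_{\xi'}$ by $\E_{\xi'}$. By scaling we may take $r_k=1$, so that $m(\BB)\ge c$.

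When $Z$ is killed outside a cylinder, its transition density with respect to $m$ is the product of a killed Brownian density and a killed Bessel density. It is therefore continuous and strictly positive, including at the reflecting end $t=0$ (\cite{IM}, Section 4.11). Apply this to the cylinder $B(z,3)\times(\theta/4,3)\subset\Omega$ and its compact subset
$$
Q_1:=\overline{B(z,5/2)}\times[3\theta/8,5/2]\supset L_k.
$$
We find that the density of $Z$ killed at $\zeta$ is at least $c$ on $Q_1\times Q_1$ at all times in $[1,2]$. If $t\ge\theta/2$, then $\BB\subset Q_1$ and (\ref{occ}) follows.

If $t<\theta/2$, then $\delta_D(x)>\theta/2$, so $B(x,\theta/4)\times[0,3)\subset\Omega$. We get the same lower bound on $Q_2\times Q_2$, where $Q_2:=\overline{B(x,\theta/8)}\times[0,2]\supset\BB$. Since $m(Q_1\cap Q_2)\ge c$, the killed density is at least $c$ on $Q_1\times Q_2$ at all times in $[2,3]$. This again gives (\ref{occ}).
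\qed

The next result couples the values of $v$ in the Stolz region with its values along the path.

\begin{prop}\label{P:couple}
Let $\xi\in\Omega$ and $|\xi-z|\ge r_{k_0}$. There are random times $\sigma_{k_0}\le\sigma_{k_0+1}\le\cdots$, with $T_k\le\sigma_k<\zeta$ and $Z_{\sigma_k}\in\bigcup_{j\ge k}L_j$ $\P^z_\xi$-a.s., such that for every smooth $v$ on $\Omega$
$$
\E^z_\xi\sum_{k\ge k_0}e_k^2\le c\,S(z)^2,\qquad\mbox{where }\ e_k:=\sup_{E_k}|v-v(Z_{\sigma_k})| .
$$
\end{prop}

\pf
Let $N_k$ be the least $j\ge k$ such that $Z$ visits $L_j$ during $[T_j,T_{j+1})$, and let $\sigma_k$ be the time of the first such visit. These times are nondecreasing in $k$. By Proposition \ref{P:hit}, $\P^z_\xi(N_k\ge k+i)\le(1-c_0)^i$. Since $Z_{\sigma_k}\in E_{N_k}$ and consecutive sets $E_j$ meet,
$$
e_k\le8\sum_{i\ge0}\omega_{k+i}\,1_{\{N_k\ge k+i\}}.
$$
Thus $(\E^z_\xi[e_k^2])^{1/2}\le8\sum_i(1-c_0)^{i/2}\omega_{k+i}$. The triangle inequality in $\ell^2$ finishes the proof.
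\qed

To state uniform bounds we attach a size to each gauge:
$$
\|\phi\|:=\inf\Big\{A>0:\ \int_0^\infty\exp\Big(-\frac{Aa^2}{\phi(a)}\Big)\frac{da}a\le1\Big\}.
$$
For $b>0$ we have $\|b\phi\|=b\|\phi\|$ and $\|\phi(b\,\cdot)\|=b^2\|\phi\|$. By dominated convergence, (\ref{test}) implies that $\|\phi(\cdot\wedge b)\|<\infty$ for every $b$. Suppose that $\|\phi\|\le1$ and $\phi(a_0)=L^2a_0^2$ with $L>1$. With $A=1$, the integrand is then at least $1/e$ on $[a_0,La_0]$, so $\log L\le e$. Hence
\begin{equation}\label{quad}
\phi(a)\le C\,\|\phi\|\,a^2 .
\end{equation}
For a path or a sequence $Y$, let $V_\phi(Y)$ be the supremum of $\sum_j\phi(|Y_{s_j}-Y_{s_{j-1}}|)$ over all $s_0<\dots<s_N$. Let $Y^*:=\sup_s|Y_s|$.

\begin{lemma}\label{L:mart}
Let $\|\phi\|\le1$, let $Y$ be a continuous local martingale with $Y_0$ constant, and put $J:=V_\phi(Y)+\langle Y\rangle_\infty$. Then
\begin{description}
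\item{\rm(1)} $\E[J]\le C\,\E\langle Y\rangle_\infty$;
\item{\rm(2)} $\|J\|_q\le Cq\,\|Y^*\|_{2q}^2$ for $q\ge1$;
\item{\rm(3)} if $Y\ge0$, then $\P(J>\lambda^2)\le C\,Y_0/\lambda$ for $\lambda>0$.
\end{description}
\end{lemma}

\pf
The left-continuous gauge $a\mapsto\phi(2a-)$ dominates $\phi$ and has size at most $4$. So we may assume that $\phi$ is left-continuous. Then rational times suffice in $V_\phi$.

(1) By the Dambis--Dubins--Schwarz theorem \cite{RY}, we may take $Y$ to be a Brownian motion $W$ stopped at a stopping time $T$. For each integer $i$, put $a_i:=2^i$ and $\phi_i:=\phi(8a_i)$. Let $\rho^i_0:=0$, and let $\rho^i_{j+1}$ be the first time after $\rho^i_j$ at which $|W-W_{\rho^i_j}|=a_i$. Let $n_i$ be the number of $j\ge1$ with $\rho^i_j\le T$ and $\rho^i_{j+1}-\rho^i_j<\phi_i/512$.

Suppose that $s<s'\le T$ and $4a_i\le|W_{s'}-W_s|<8a_i$. Let $j\ge1$ be the first index with $\rho^i_j>s$. Then $|W-W_s|\le3a_i$ on $[s,\rho^i_{j+1}]$, so $[\rho^i_j,\rho^i_{j+1}]\subset(s,s')$. Therefore either $\phi_i\le512(s'-s)$, or this $j$ is counted in $n_i$. It follows that
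$$
V_\phi(Y)\le512\,T+\sum_i\phi_in_i .
$$
We have
$$
a_i^2\sum_{j\ge1}\P(\rho^i_j\le T)\le\sum_{j\ge1}\E\big[(W_{\rho^i_j\wedge T}-W_{\rho^i_{j-1}\wedge T})^2\big]=\E[T].
$$
Also $\P(\rho^i_1<s)\le2\exp(-a_i^2/(2s))$. By the strong Markov property and (\ref{quad}),
$$
\phi_i\,\E[n_i]\le C\exp(-256a_i^2/\phi_i)\,\E[T].
$$
On $[8a_i,16a_i]$ we have $a^2/\phi(a)\le256a_i^2/\phi_i$. So the sum over $i$ of these exponentials is at most $1/\log2$, which proves (1).

(2) We use the Garsia--Neveu argument. Let $J_s$ be the quantity $J$ computed on $[0,s]$, and let $\Theta:=\inf\{s:J_s>\lambda\}$. Then $\{\Theta<\infty\}=\{J>\lambda\}$. At most one increment of a partition straddles $\Theta$. So on this event $J\le\lambda+\phi(2Y^*)+J'$, where $J'$ is computed from $Y':=1_{\{\Theta<\infty\}}(Y_{\Theta+\cdot}-Y_\Theta)$. Since $\E\langle Y'\rangle_\infty\le4\E[(Y^*)^2;J>\lambda]$, part (1) and (\ref{quad}) give
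$$
\E[(J-\lambda)^+]\le C\,\E[(Y^*)^2;\,J>\lambda].
$$
The same inequality holds for $J\wedge b$, so we may assume that $J$ is bounded. For $q=1$, let $\lambda\downarrow0$. For $q>1$, integrate against $q(q-1)\lambda^{q-2}d\lambda$ to get $\E[J^q]\le Cq\,\E[(Y^*)^2J^{q-1}]$, and apply H\"older's inequality.

(3) We may assume that $\lambda>Y_0$. The process $Y$ reaches $\lambda$ with probability at most $Y_0/\lambda$. When it is stopped at that level, its expected quadratic variation is at most $\lambda Y_0$. Apply (1) and Chebyshev's inequality to the stopped process.
\qed

We can now prove the main theorem. Level sets and norms of $V^\beta_\phi v$ are taken on $\partial D$.

\begin{thm}\label{T:main}
Let $D\ne\RR^n$ be a Greenian open set, and let $h$ be positive and $(-\Delta)^{\alpha/2}$-harmonic in $D$ with Martin measure $\nu$. Let $u$ be nonnegative and $(-\Delta)^{\alpha/2}$-harmonic in $D$. Put $v:=\wh u/\wh h$, and let $f$ be the density of the $\nu$-absolutely continuous part of $\mu_u$.
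\begin{description}
\item{\rm(1)} If the gauge $\phi$ satisfies (\ref{test}), then for $\nu$-a.e.\ $z\in\partial D$ and every $\beta>1$,
$$
V^\beta_\phi v(z)<\infty\qquad\mbox{and}\qquad\lim_{\Gamma^\beta_z\ni\xi\to z}v(\xi)=f(z).
$$
\item{\rm(2)} If $\|\phi\|\le1$, then $\nu(V^\beta_\phi v>\lambda^2)\le c\,u(x_0)/\lambda$ for all $\lambda>0$.
\item{\rm(3)} If $\|\phi\|\le1$ and $u\le h$, then $\nu(V^\beta_\phi v>\lambda)\le2h(x_0)\,e^{-\lambda/c}$ for all $\lambda>0$.
\item{\rm(4)} If $\|\phi\|\le1$, $1<p<\infty$ and $u=M(g\nu)$, where $g\in L^p(\nu)$ may change sign, then
$$
\big\|(V^\beta_\phi v)^{1/2}\big\|_{L^p(\nu)}\le c_p\,\|g\|_{L^p(\nu)} .
$$
\end{description}
Here $c$ depends only on $n,\alpha,\beta$, and $c_p$ only on $n,\alpha,\beta,p$.
\end{thm}

\pf
Dividing $u$ and $h$ by $h(x_0)$, we may assume that $h(x_0)=1$. Put $\P:=\P^{\wh h}_{x_0}$ and $Y_s:=v(Z_s)$, so that $Y_0=u(x_0)$. By (\ref{mix}), $\int_{\partial D}\P^z_{x_0}\,\nu(dz)\le\P$.

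{\it Step 1: the square function.} Let $N(z):=\sup_{E^*}v$. If $N(z)\ge\lambda$, then (\ref{harnack}) gives $v\ge c\lambda$ on some $L_k$. By Proposition \ref{P:hit}, we then have $\P^z_{x_0}(Y^*\ge c\lambda)\ge c_0$. The maximal inequality for $Y$ yields $\nu(N\ge\lambda)\le c\,Y_0/\lambda$.

It\^o's formula for $((\lambda-Y)^+)^2$ gives
$$
\E\int_0^\zeta1_{\{Y_s<\lambda\}}\,d\langle Y\rangle_s\le\lambda^2-((\lambda-Y_0)^+)^2\le2\lambda Y_0 .
$$
By Proposition \ref{P:square}, $\int_{\{N<\lambda\}}S^2\,d\nu\le c\lambda Y_0$. Combining the two bounds, we get
\begin{equation}\label{weakS}
\nu(S>\lambda)\le c\,Y_0/\lambda .
\end{equation}

{\it Step 2: comparison with the martingale.} Let $\|\phi\|\le1$ and $\psi:=\phi(2\,\cdot)/4$, so that $\|\psi\|\le1$. Take $\sigma_k$ and $e_k$ from Proposition \ref{P:couple}, with $\xi=x_0$ and $k_0=0$. Consider any chain at $z$. By (\ref{short}) and (\ref{quad}), its steps within single shells contribute at most $c\,S(z)^2$ in total. A step from $\Gamma_k$ to $\Gamma_l$, $l>k$, contributes at most
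$$
\phi\big(|Y_{\sigma_l}-Y_{\sigma_k}|+e_k+e_l\big)\le4\psi(|Y_{\sigma_l}-Y_{\sigma_k}|)+C(e_k^2+e_l^2).
$$
Each index occurs in at most two such steps, and the intervals $[\sigma_k,\sigma_l]$ do not overlap. Hence, $\P^z_{x_0}$-a.s.,
\begin{equation}\label{compare}
V^\beta_\phi v(z)\le4V_\psi(Y)+{\cal R},\qquad\mbox{where }{\cal R}\ge0\mbox{ and }\E^z_{x_0}[{\cal R}]\le c_1S(z)^2 .
\end{equation}

{\it Step 3: the inequalities.} Suppose that $S(z)\le\lambda$ and $V^\beta_\phi v(z)>(4+2c_1)\lambda^2$. Then (\ref{compare}) gives $\P^z_{x_0}(V_\psi(Y)>\lambda^2)\ge1/2$. So the set of such $z$ has measure at most $2\P(V_\psi(Y)>\lambda^2)$. Now (2) follows from (\ref{weakS}) and Lemma \ref{L:mart}(3).

Step 2 and Proposition \ref{P:square} do not use the sign of $v$. Together they give
$$
V^\beta_\phi v(z)\le c\,\E^z_{x_0}\big[V_\psi(Y)+\langle Y\rangle_\infty\big].
$$
In the situation of (4), $Y$ is the difference of two nonnegative local martingales. In all cases, Jensen's inequality and Lemma \ref{L:mart}(2) yield
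\begin{equation}\label{Lq}
\|V^\beta_\phi v\|_{L^q(\nu)}\le c\,q\,\|Y^*\|^2_{L^{2q}(\P)},\qquad q\ge1.
\end{equation}
If $0\le u\le h$, then $Y^*\le1$. Since $\nu(\partial D)\le1$, summing the exponential series gives $\int\exp(V^\beta_\phi v/c)\,d\nu\le2$ for a suitable $c$. This proves (3).

If $u=M(g\nu)$, Jensen's inequality gives $|v|^p\le\wh{M(|g|^p\nu)}/\wh h$. Along $Z$, the right side is a $\P$-supermartingale started at $\|g\|_p^p$. Doob's inequality then gives $\|Y^*\|_p\le\frac p{p-1}\|g\|_p$. So (4) follows from (\ref{Lq}) when $p\ge2$.

For $p<2$, split $g$ into its parts on $\{g>\lambda\}$, $\{g<-\lambda\}$ and $\{|g|\le\lambda\}$. We have $V^\beta_\phi(v_1+v_2+v_3)\le\sum_iV^\beta_{\phi(3\,\cdot)}v_i$ and $\|\phi(3\,\cdot)\|\le9$. Therefore (2) and the case $p=2$ give
$$
\nu(V^\beta_\phi v>\lambda^2)\le\frac c\lambda\int_{\{|g|>\lambda\}}|g|\,d\nu+\frac c{\lambda^2}\int_{\{|g|\le\lambda\}}g^2\,d\nu .
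$$
Integration against $p\lambda^{p-1}d\lambda$ completes the proof of (4).

{\it Step 4: proof of (1).} It is enough to consider integer $\beta$. By (2), for $\nu$-a.e.\ $z$ we have $V^\beta_{\phi(\cdot\wedge b)}v(z)<\infty$ for all integers $b\ge1$. By Step 1, $N(z)<\infty$ a.e. Taking $b>N(z)$, we get $V^\beta_\phi v(z)<\infty$.

Fix $x\in D$. By (\ref{weakS}) and (\ref{mix}), for $\nu$-a.e.\ $z$ we have $S(z)<\infty$, and $Y_\zeta$ exists $\P^z_x$-a.s. For such $z$, Proposition \ref{P:couple} gives $e_k\to0$ and $\sigma_k\uparrow\zeta$ a.s. Hence $v$ has a finite limit $\ell_u(z)$ at $z$ in $\Gamma^\beta_z$, and $Y_\zeta=\ell_u(z)$ $\P^z_x$-a.s. Put $\ell_u(\infty):=0$. By Fatou's lemma and (\ref{mix}),
$$
u(x)\ge h(x)\,\E^{\wh h}_x[Y_\zeta]\ge M(\ell_u\nu)(x).
$$
Thus $u-M(\ell_u\nu)$ is nonnegative and harmonic. Theorem \ref{T:BKK} gives $\mu_u\ge\ell_u\nu$, so $\ell_u\le f$ a.e.

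For the reverse inequality, let $b>0$ and $u_b:=M((f\wedge b)\nu)$. Then $u_b\le u$ and $u_b\le bh$. Apply the inequality just proved to $bh-u_b$, whose Martin measure is $(b-f\wedge b)\nu$. It gives $b-\ell_{u_b}\le b-f\wedge b$ a.e.\ on $\partial D$. Therefore $\ell_u\ge\ell_{u_b}\ge f\wedge b$, and we let $b\to\infty$.
\qed

Particular gauges give relative versions of the theorems of Garnett and L\'epingle.

\begin{cor}
In the setting of Theorem \ref{T:main}, let ${\cal N}_\eps(z)$ be the largest number of steps of a chain at which $v$ changes by at least $\eps$. Then, for $k>0$,
$$
\nu({\cal N}_\eps>k)\le\frac{c\,u(x_0)}{\eps\sqrt k},\qquad\mbox{and}\qquad\nu({\cal N}_\eps>k)\le2h(x_0)\,e^{-\eps^2k/c}\quad\mbox{if }u\le h.
$$
If $\phi(a)=a^\rho$ with $\rho>2$, then $\nu\big((V^\beta_\phi v)^{1/\rho}>\lambda\big)\le c(n,\alpha,\beta,\rho)\,u(x_0)/\lambda$.
\end{cor}

\pf
For the first two bounds, use the gauge $\eps^21_{[\eps,\infty)}$, whose size is at most $1$. For the last, use $\phi_\lambda(a):=((a/\lambda)\wedge1)^\rho$. We have $\|\phi_\lambda\|=\lambda^{-2}\|\phi_1\|<\infty$, and $V^\beta_\phi v>\lambda^\rho$ implies $V^\beta_{\phi_\lambda}v\ge1$.
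\qed

The vertical approach has a meaning in terms of $u$ and $h$ alone. It gives convergence in the mean, with no restriction on the direction of approach.

\begin{cor}
In the setting of Theorem \ref{T:main}, for $\nu$-a.e.\ $z\in\partial D$,
$$
\lim_{r\downarrow0}\ \frac{\int_{\RR^n}|u(y)-f(z)h(y)|\,(r+|y-z|)^{-n-\alpha}\,dy}{\int_{\RR^n}h(y)\,(r+|y-z|)^{-n-\alpha}\,dy}=0 .
$$
\end{cor}

\pf
For rational $b\ge0$, let $u_b:=|u-bh|$ on $D^c$, and let
$$
u_b:=\int_{D^c}P_D(\cdot,y)\,|u-bh|(y)\,dy+M|\mu_u-b\nu|\quad\mbox{on }D.
$$
Then $|u-bh|\le u_b\le u+bh$. The function $u_b$ is harmonic (Lemma 1 in \cite{BKK}), with Martin measure $|\mu_u-b\nu|$. By Theorem \ref{T:main}(1), $(\wh{u_b}/\wh h)(z,r)\to|f(z)-b|$ a.e. So the upper limit of the quotient in the statement is at most $c\,|f(z)-b|$. Let $b\to f(z)$.
\qed

\begin{remark}
{\rm For the unit ball with $x_0=0$ and $n\ge2$, we have $M_D(x,z)=(1-|x|^2)^{\alpha/2}|x-z|^{-n}$. Hence $M\mu/M\nu$ is the quotient of the classical Poisson integrals of $\mu$ and $\nu$. Theorems \ref{T:main}, \ref{T:sharp} and \ref{T:atom} therefore also give the exact variation in Doob's theorem \cite{D}.}
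\end{remark}

\section{Optimality of the Test and the Behavior at Atoms}

Theorem 3.23 of \cite{K} shows that, in the disk, Stolz regions cannot be replaced by tangential curves. We now show that the class of gauges in Theorem \ref{T:main} cannot be enlarged in any open set, unless $\nu$ is purely atomic. We keep $D$, $h$ and $\nu$ as in that theorem.

\begin{lemma}\label{L:BM}
Suppose that the gauge $\phi$ does not satisfy (\ref{test}), and let $T=2^{-j_0}$. Then a linear Brownian motion $W$ a.s.\ has infinite $\phi$-variation over the dyadic rationals of $[0,T]$.
\end{lemma}

\pf
The hypothesis forces $\phi(a)>0$ for $a>0$. Fix $A>0$, and put $s_j:=2^{-j}$ and $b_j:=\inf\{a>0:\phi(a)>As_j\}$. These numbers are finite for large $j$ and decrease to $0$. We claim that $\sum_j\exp(-b_j^2/s_j)=\infty$. If not, then $b_j^2\ge s_j$ for large $j$. Since $\phi\le2As_j$ on $(b_j,b_{j-1})$, we get
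$$
\int_{b_j}^{b_{j-1}}\exp\Big(-\frac{2Aa^2}{\phi(a)}\Big)\frac{da}a\le\int_{b_j}^\infty e^{-a^2/s_j}\,\frac{da}a\le e^{-b_j^2/s_j}.
$$
Summing over large $j$ gives (\ref{test}), a contradiction.

Call a dyadic interval $I$ of length $s_j$ {\it fast} if the increment $\Delta_IW$ exceeds $b_j$ in absolute value. This has probability at least $C^{-1}\exp(-b_j^2/s_j)$, and it implies $\phi(|\Delta_IW|)>A|I|$. Fix a non-dyadic $s\in(0,T)$. The siblings of the dyadic intervals containing $s$ do not overlap. By the claim and the Borel--Cantelli lemma, infinitely many of them are fast a.s. By Fubini's theorem, the dyadic subintervals of $[0,T]$ that have a fast half a.s.\ cover almost all of $[0,T]$. Choose one fast half from each maximal such interval. This gives $\sum\phi(|\Delta_IW|)\ge AT/2$, and $A$ is arbitrary.
\qed

Let $\Sigma\subset\partial D$ be a Borel set with $\nu(\Sigma)>0$ that contains no atom of $\nu$. Let $\nu'$ be the normalized restriction of $\nu$ to $\Sigma$. Fix $\beta>1$ and Borel maps $\xi_k:\Sigma\to\Omega$, $k\ge1$, such that
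\begin{equation}\label{approach}
\xi_k(z)\in\Gamma^\beta_z,\qquad|\xi_{k+1}(z)-z|\le|\xi_k(z)-z|/2 .
\end{equation}
One may always take $\xi_k(z)=(z,r_k)$. For a bounded Borel function $g$ on $\Sigma$, extended by zero, put
$$
\Pi_kg(z):=\big(\wh{M(g\nu)}/\wh h\big)(\xi_k(z)).
$$
The next result is a converse to Proposition \ref{P:couple}: quotients can imitate any bounded martingale.

\begin{prop}\label{P:real}
Let $(\Lambda_l)_{l\ge0}$ be a martingale with $\Lambda_0=0$ and $|\Lambda_l|\le1/2$, and let $\eta_l>0$. There are Borel functions $g_l$ on $\Sigma$, whose joint law under $\nu'$ is that of $(\Lambda_l)$, and integers $k_1<k_2<\cdots$, with the following property. If $g:=\lim g_l$, then for $\nu'$-a.e.\ $z$,
$$
|\Pi_{k_l}g(z)-g_l(z)|\le\eta_l\qquad\mbox{for all large }l.
$$
\end{prop}

\pf
Each $\Pi_k$ is a contraction in the supremum norm. We use two further properties, with norms taken in $L^1(\nu')$. First, $\|\Pi_kg-g\|_1\to0$ for bounded $g$, by Theorem \ref{T:main}(1). Second, if $(\chi_i)$ is a uniformly bounded orthogonal sequence in $L^2(\nu')$, then $\|\Pi_k\chi_i\|_1\to0$ as $i\to\infty$, for each $k$. Indeed, $\chi_i\to0$ weak$^*$ in $L^\infty(\nu')$, and $w\mapsto K_w(\xi)$ is $\nu$-integrable for each $\xi\in\Omega$. So $\Pi_k\chi_i\to0$ boundedly and pointwise.

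Since $\nu'$ has no atoms, it carries independent random variables $\vartheta_1,\vartheta_2,\dots$ that are uniform on $[0,1]$. Conditional quantile functions provide Borel maps $\Phi_l:[0,1]^l\to[-1,1]$ such that $(\Phi_l(\vartheta_1,\dots,\vartheta_l))_l$ has the law of $(\Lambda_l-\Lambda_{l-1})_l$, and $\Phi_l$ has mean zero in its last variable for a.e.\ value of the others. For any $i_1<i_2<\cdots$, the partial sums $g_l$ of $d_l:=\Phi_l(\vartheta_{i_1},\dots,\vartheta_{i_l})$ have the law of $(\Lambda_l)$.

We choose $i_1,k_1,i_2,k_2,\dots$ in this order. As $i_l$ ranges over the integers larger than $i_{l-1}$, the candidates for $d_l$ are bounded and orthogonal. So we can choose $i_l$, and then $k_l>k_{l-1}$, such that
$$
\|\Pi_{k_j}d_l\|_1\le2^{-l}\eta_j\quad(j<l),\qquad\|\Pi_{k_l}g_l-g_l\|_1\le2^{-l}\eta_l .
$$
Since $g=g_l+\sum_{j>l}d_j$ with bounded convergence, $\|\Pi_{k_l}g-g_l\|_1\le2^{1-l}\eta_l$. Chebyshev's inequality and the Borel--Cantelli lemma finish the proof.
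\qed

\begin{thm}\label{T:sharp}
Suppose that the gauge $\phi$ does not satisfy (\ref{test}), and let $\Sigma$ and $\xi_k$ be as in (\ref{approach}). Then there is a $(-\Delta)^{\alpha/2}$-harmonic function $u$ in $D$, with $0\le u\le h$, such that the sequence $\big((\wh u/\wh h)(\xi_k(z))\big)_k$ has infinite $\phi$-variation for $\nu$-a.e.\ $z\in\Sigma$. In particular, $V^\beta_\phi(\wh u/\wh h)=\infty$ $\nu$-a.e.\ on $\Sigma$.
\end{thm}

\pf
The gauge $\psi(a):=\phi(a/2)$ also fails (\ref{test}). For $i\ge1$, let $W^i$ be independent Brownian motions started at $0$ and stopped at $\pm2^{-i-1}$. Apply Lemma \ref{L:BM} on an interval so short that $W^i$ is stopped in it with probability less than $2^{-i-1}$. We obtain a finite grid of times starting at $0$, and a number $\eps_i>0$, such that the following event has probability at least $1-2^{-i}$: the path $W^i$ has non-overlapping increments between grid times, each of size at least $4\eps_i$, whose $\psi$-values add up to at least $i$.

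List the consecutive grid increments of $W^1$, then those of $W^2$, and so on. Their partial sums form a martingale $(\Lambda_l)$ bounded by $1/2$. Choose $\eta_l>0$ so that $\eta_l\le\eps_i$ whenever $l$ belongs to the $i$-th block, endpoints included. Almost surely, all but finitely many of the above events occur. In that case, let $(y_l)$ be any sequence with $|y_l-\Lambda_l|\le\eta_l$ for large $l$. In all late blocks, the selected increments satisfy $|\Delta y|\ge|\Delta\Lambda|/2$. Hence $V_\phi(y)=\infty$.

Take $g$ from Proposition \ref{P:real} and put $u:=h/2+M(g\nu)$. Then $0\le u\le h$, and $(\wh u/\wh h)(\xi_{k_l}(z))=1/2+\Pi_{k_l}g(z)$.
\qed

\begin{remark}\label{R:fat}
{\rm If $h$ is singular, so is $u$. If $D$ is $\kappa$-fat and $\beta>(1-\kappa)/\kappa$, then every $z\in\partial D$ is in the closure of the open set $A^\beta_z$ (Lemma 3.9 of \cite{K}). Fix a dense sequence in $D$, and let $\xi_k(z)$ be, inductively, its first term that satisfies (\ref{approach}). With this choice, Theorem \ref{T:sharp} concerns only the values of $u/h$ in $D$. So (\ref{test}) is also necessary in the original setting of \cite{K}.}
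\end{remark}

It remains to treat the atoms, where the convergence is much more regular.

\begin{thm}\label{T:atom}
Let $z\in\partial D$ with $\nu(\{z\})>0$, and let $\phi(a)=a$. Then $V^\beta_\phi(\wh u/\wh h)(z)<\infty$ for every nonnegative $(-\Delta)^{\alpha/2}$-harmonic function $u$ in $D$ and every $\beta>1$.
\end{thm}

\pf
Put $w:=\wh u/K_z$. We will show that
\begin{equation}\label{BV}
\sup_{E^*}w+\sum_{k\ge0}\omega_k(w)\le c\,u(x_0).
\end{equation}
This is enough. Indeed, the corresponding bound holds for $\wh h/K_z$, and $\wh h/K_z\ge\nu(\{z\})$. So $v=\wh u/\wh h$ satisfies $\sum_k\omega_k(v)<\infty$. A step of a chain from $\Gamma_k$ to $\Gamma_l$ changes $v$ by at most $8\sum_{i=k}^l\omega_i(v)$. Together with (\ref{short}), this gives $V^\beta_\phi v(z)\le c\sum_k\omega_k(v)$.

Under $\P^z_\xi$, the process $w(Z)$ is a nonnegative supermartingale. Proposition \ref{P:hit} gives $u(x_0)=w(x_0)\ge c_0\inf_{L_k}w$. So (\ref{harnack}) bounds the first term in (\ref{BV}).

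Let $F_j:=\bigcup_{i\ge j}L_i$ and $\rho_j:=T(F_j)$. By Proposition \ref{P:couple}, $\rho_j<\zeta$ a.s.\ under each $\P^z_\xi$. Put $w_j(\xi):=\E^z_\xi[w(Z_{\rho_j})]$. Then $w\ge w_0\ge w_1\ge\cdots$. Moreover $w_j=w$ on $F_j$, and $w_j\le c\,u(x_0)$ on $\Omega$. By the strong Markov property, $K_zw_j$ is a solution in $\Omega\setminus F_j$. Let $d$ be the least integer with $2^{-d}\le\theta/16$. If $j\ge k+d$, then $|\xi-z|\le\theta r_k/8$ on $F_j$. In that case $K_zw_j$ is a solution in $\{\delta>\theta r_k/8\}$, and $\rho_j\ge T_{k+1}$.

Put $b_k:=w_k(x_0)-w_{k+d}(x_0)$, so that $\sum_kb_k\le d\,u(x_0)$. The time $T:=T(L_k\cup F_{k+d})$ lies between $\rho_k$ and $\rho_{k+d}$. Optional stopping and Proposition \ref{P:hit} give
$$
b_k\ge\E^z_{x_0}[(w-w_{k+d})(Z_T)]\ge c_0\inf_{L_k}(w-w_{k+d}).
$$
By (\ref{harnack}) and (\ref{grad}),
\begin{equation}\label{near}
\sup_{E_k^*}(w-w_{k+d})+\omega_k(w-w_{k+d})\le c\,b_k .
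\end{equation}
Next, $(w_j-w_{j+1})(\xi)=\E^z_\xi[(w-w_{j+1})(Z_{\rho_j})]$, and the integrand vanishes unless $Z_{\rho_j}\in L_j$. By (\ref{near}), $0\le w_j-w_{j+1}\le c\,b_j$ on all of $\Omega$.

Let $g$ be either $w_j$ or $w_j-w_{j+1}$, so that $g(\xi)=\E^z_\xi[g(Z_{\rho_j})]$. Let $o_k$ be the oscillation of $g$ on $\Omega_k:=\Omega\cap\{|\xi-z|\ge r_k\}$, and suppose that $k+d\le j$. The two functions $g-\inf_{\Omega_{k+d}}g$ and $\sup_{\Omega_{k+d}}g-g$ are nonnegative on $\Omega_{k+d}\supset\{\delta>\theta r_k/8\}$. One of them, say $\widetilde g$, is at least $o_{k+d}/2$ at $(z,r_k)$. By (\ref{harnack}), $\widetilde g\ge c\,o_{k+d}$ on $L_k$. Stopping at $T(L_k)\wedge T_{k+1}\le\rho_j$ and using Proposition \ref{P:hit}, we get $\widetilde g\ge c\,c_0\,o_{k+d}$ on $\Omega_k$. Thus $o_k\le(1-c\,c_0)\,o_{k+d}$.

We iterate this inequality and use (\ref{grad}) together with $E_k^*\subset\Omega_{k+d}$. For some $q=q(n,\alpha,\beta)<1$,
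$$
\omega_k(g)\le c\,o_{k+d}\le c\,q^{j-k}\sup_\Omega g,\qquad j\ge k+d .
$$
Finally, write $w=(w-w_{k+d})+\sum_{j=k+d}^{N-1}(w_j-w_{j+1})+w_N$ and let $N\to\infty$. This gives $\omega_k(w)\le c\sum_{j\ge k}q^{j-k}b_j$. Summation over $k$ proves (\ref{BV}).
\qed

The three theorems together settle the question for every open set, every denominator and every gauge.

\begin{cor}
Let $D$, $h$ and $\nu$ be as in Theorem \ref{T:main}, with $\nu(\partial D)>0$. Let $\beta>1$ and let $\phi$ be a gauge.
\begin{description}
\item{\rm(1)} Suppose that $\nu$ is not purely atomic. Then $V^\beta_\phi(\wh u/\wh h)<\infty$ $\nu$-a.e.\ on $\partial D$ for every nonnegative harmonic $u$ if and only if (\ref{test}) holds.
\item{\rm(2)} Suppose that $\nu$ is purely atomic, and that $u\ge0$ is harmonic and not a.e.\ equal to a multiple of $h$. Then $V^\beta_\phi(\wh u/\wh h)<\infty$ $\nu$-a.e.\ on $\partial D$ if and only if $\phi(a)=O(a)$ as $a\downarrow0$.
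\end{description}
\end{cor}

\pf
Part (1) follows from Theorems \ref{T:main} and \ref{T:sharp}. The sufficiency in (2) follows from Theorem \ref{T:atom}. For the necessity, note that $v=\wh u/\wh h$ is real analytic and nonconstant in $\{t>0\}$. So $\nabla v\ne0$ at some interior point of $\Gamma^\beta_z$. Through that point there is a short segment, directed almost towards $z$, whose monotone sequences are chains and along which $v$ changes by some $\Delta>0$. Hence $V^\beta_\phi v(z)\ge\lfloor\Delta/a\rfloor\,\phi(a)$ for every $a>0$.
\qed

\end{document}
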